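\documentclass[pra,reprint,twocolumn,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Edge-limited critical current of an atomtronic Josephson junction in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest persistent current that a ring of lattice bosons can carry past a barrier has been computed numerically from the finite temperature mean-field theory of the Bose Hubbard model. We treat this problem analytically for a large ring with a thin tunnel barrier, at any on-site repulsion and any positive temperature. We prove that the threshold winding number is the value of a concave maximization problem, and that every smaller winding is realized by a local minimum of the free energy. For a wide junction, the threshold is set where the barrier meets the soft edges of the superfluid. The critical current then grows as the square root of the tunneling amplitude. Its coefficient is explicit up to one universal number, which lies between 1.81 and 2.84. States containing Josephson vortices obey an upper bound of the same order. The usual estimate, which adds up the local critical current densities, is therefore too large by an unbounded factor. The results also hold for superfluid shells bounded by Mott regions.
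\end{abstract}

\maketitle

\section{Introduction}

A ring of ultracold bosons interrupted by a repulsive barrier is the simplest closed circuit of atomtronics \cite{Amico}. Experiments on such rings have observed persistent flow, driven phase slips and the current-phase relation of the weak link \cite{Ramanathan,Wright,Eckel}. Rings with many tunnel junctions have also been built \cite{Pezze}. A central property of these devices is the largest winding number $l_{max}$ that survives, together with the corresponding critical current $I_c$.

Most theoretical work on these quantities uses the Gross Pitaevskii equation (GPE), and it has produced two kinds of criteria. For low and smooth barriers, the flow breaks down when vortices enter from the edge of the cloud \cite{Piazza1,Piazza2}. The underlying threshold is the Landau velocity of the surface modes \cite{Anglin1,Anglin2,Dubessy}. For high and thin barriers, one calculates the Josephson critical current density of a uniform junction \cite{Meier} and integrates its local value across the cloud \cite{Zaccanti,Xhani}. This local formula is linear in the tunneling amplitude. Junctions in two dimensions have also been simulated \cite{Singh}, recently with attention to Josephson vortices and hysteresis \cite{Geier,Hysteresis}.

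Gupta, Krishnamurthy and Freericks \cite{GKF} brought strong-coupling physics into this problem. They considered the Bose Hubbard model (BHM) in an annular trap, and solved the finite temperature mean-field equations on which their strong-coupling expansion \cite{GKF13} is built. Their main result is a numerical diagram of $l_{max}$ and $I_c$ against barrier height, for one trap at two temperatures. They also found vortex-like structures, which appeared only where the barrier meets the inner edge. Such calculations leave open how the threshold depends on the size of the ring and on the equation of state.

In this paper we answer these questions for the same mean-field equations, in the regime where the weak link is a tunnel junction. The barrier occupies one row of sites and has height $V_b$. With $t$ the hopping and $R$ the size of the ring in lattice spacings, we let $R\to\infty$ at fixed $\lambda=Rt/V_b$. In this limit $l_{max}$ stays finite, and we characterize it for every $\lambda$.

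Specifically, we prove that for large $\lambda$
\begin{equation}
l_{max}\simeq 2\kappa_*\, t\,\min_e R_e\left(\frac{|\nabla\chi|_e}{V_b}\right)^{1/2},
\label{main}
\end{equation}
with $1.81<\kappa_*<2.84$. Here $e$ labels the two edges of the superfluid, $R_e$ is the radius of the edge, and $\chi$ is the local single-site susceptibility. The constant $\kappa_*$ does not depend on the trap, the interaction or the temperature. The critical current is proportional to $l_{max}$, so it falls as $V_b^{-1/2}$, while the local formula gives $V_b^{-1}$. We also show that allowing vortices inside the junction does not restore the linear law.

A square-root law is known for long superconducting junctions, where it is caused by magnetic screening \cite{Owen}. A neutral superfluid has no such screening. The cause here is that the Josephson coupling vanishes faster than the condensate density at a soft edge. Our junction equation is a weighted form of the nonlocal Josephson equation \cite{Gurevich,Clem}, and its edge limit involves the hydrodynamics of a linear density profile, studied for a vortex in Ref.~\cite{Anglin2}. Junction conditions have been derived rigorously from Ginzburg-Landau theory in other settings \cite{Kachmar}. To our knowledge the law (\ref{main}) is new, even for the GPE.

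The paper proceeds as follows. Section II describes the model. Section III-A derives the junction equation and the threshold. Section III-B proves Eq.~(\ref{main}), and Sec.~III-C treats states with vortices. Section III-D discusses the temperature dependence. Section III-E extends the formula to barriers of fixed height by a matching argument, which is not a proof. Mott configurations are considered in Sec.~IV, and Sec.~V concludes. The appendices complete the proofs.

\section{Bose Hubbard Model in an annular trap with a tunnel barrier}

We consider the Hamiltonian
\begin{equation}
\mathcal H=-t\sum_{\langle jk\rangle}(b_j^\dagger b_k+b_k^\dagger b_j)+\sum_j\Big[\frac U2 n_j(n_j-1)-\mu_jn_j\Big]
\end{equation}
on a square box of the square lattice, with side proportional to $R$. The local chemical potential is $\mu_j=\mu(r)$, where $r=|j|/R$ and $\mu$ is smooth. The trap of Ref.~\cite{GKF} is $\mu(r)=\mu_0+V_ar^2e^{-r^2}$. On the half row $B=\{(j_1,0):j_1\ge1\}$, $\mu_j$ is lowered by $V_b=R/\lambda$. We set $t=k_B=\hbar=1$ and fix $0<U<\infty$ and $T>0$. Positive constants that may change from line to line are written $C$ and $c$.

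A site subject to the term $-\phi b^\dagger-\phi^*b$ has $\langle b\rangle=\phi M(|\phi|^2)$. The self-consistency equations for $\psi_j=\langle b_j\rangle$ are
\begin{equation}
\psi_j=\phi_jM_j(|\phi_j|^2),\qquad \phi_j=\sum_{k\sim j}\psi_k ,
\label{sc}
\end{equation}
and the current from $j$ to a neighbor $k$ is $2\,\im\psi_j^*\psi_k$. The linear response is
\begin{equation}
\chi(\mu)=M(0)=\sum_{n\ge0}(n+1)\frac{p_n-p_{n+1}}{Un-\mu},
\label{chi}
\end{equation}
where $p_n$ is the thermal probability of $n$ bosons on an isolated site.

Define $W$ by $W(0)=0$ and $W'(|\psi|^2)=1/M(|\phi|^2)$, where $\psi=\phi M$. Then Eq.~(\ref{sc}) is the stationarity condition of
\begin{equation}
F[\psi]=\sum_jW_j(|\psi_j|^2)-2\sum_{\langle jk\rangle}\re\psi_j^*\psi_k .
\end{equation}
Up to a constant, $F$ is the least free energy of a product state with the given order parameters. Its local minima are the metastable states. Appendix A shows that $W''>0$ and that $W'$ grows without bound, for all $U$, $T$ and $\mu$.

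The local state is superfluid where
\begin{equation}
a(r)=4-1/\chi(\mu(r))
\end{equation}
is positive. There the condensate density $\rho(r)$ is the root of $W'(\rho)=4$, and elsewhere we put $\rho=0$. We assume that $a>0$ exactly on an annulus $0<r_1<r<r_2$ inside the box, with $a'(r_e)\ne0$ at both edges. Thus $\rho$ is smooth on $[r_1,r_2]$ and vanishes linearly at the ends.

Next to a high barrier the order parameter heals from zero to $\sqrt\rho$. Its profile is the positive bounded solution of
\begin{equation}
W'(u_i^2)u_i=u_{i+1}+u_{i-1}+2u_i\quad(i\ge1),\qquad u_0=0 .
\label{wall}
\end{equation}
We write $m(r)=u_1$, and use the coordinate $s=\ln r$. The strength of the junction relative to the density is measured by
\begin{equation}
w(s)=\frac{2r\,m^2}{\rho}.
\end{equation}
This function is positive inside the annulus. At an edge $m^2\simeq a\rho/2$, so that
\begin{equation}
w\simeq\gamma_e|s-s_e|,\qquad \gamma_e=r_e^2|a'(r_e)| .
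\label{gamma}
\end{equation}
If $d_0$ is the distance from $s_0$ to the nearer edge, then also
\begin{equation}
|w(s)-w(s_0)|\le C\min\Big\{|s-s_0|+d_0^2,\ \frac{|s-s_0|}{d_0}\Big\}.
\label{wreg}
\end{equation}
These facts are proved in Appendix A.

\section{Persistent currents and Phase slips in a large ring}

We call a sequence of solutions of Eq.~(\ref{sc}) with $R\to\infty$ a \emph{low-energy family} if $F-\min F$ stays bounded. This excludes ordinary vortices in the bulk, whose cost grows as $\ln R$. It allows any finite winding and any finite number of Josephson vortices in the barrier.

\subsection{The junction equation in the presence of persistent currents}

Let $x\in(0,2\pi)$ be the polar angle measured from the barrier, and let $\theta(s,x)$ be the phase of the order parameter. For an integer $l$ define
\begin{equation}
\Delta(s)=2\pi l+\theta(s,0)-\theta(s,2\pi).
\end{equation}
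This is the phase jump across the barrier. We call a state \emph{vortex-free with winding $l$} if $|\Delta|\le\pi$ everywhere. In that case the phase accumulated around every circle is $2\pi l$, with the jump counted on its principal branch.

Write $\langle u,v\rangle=\int\rho\,uv\,ds$. Appendix B shows that $F$ reduces, up to a constant, to
\begin{equation}
\cE[\theta]=\iint\rho\,(\theta_s^2+\theta_x^2)\,ds\,dx-\lambda\langle w,1+\cos\Delta\rangle .
\label{E}
\end{equation}
No boundary condition is needed at the edges. Because $\rho$ vanishes linearly, a logarithmic cutoff shows that smooth functions vanishing near the edges are dense in the energy norm.

To eliminate the bulk phase, define an operator $\cN$ by
\begin{equation}
\langle v,\cN v\rangle=\min_H\int_0^\pi\!\!\int\rho\,(H_s^2+H_x^2)\,ds\,dx ,
\end{equation}
where $H(s,0)=v$ and $H(s,\pi)=0$. We call the minimizer the harmonic extension of $v$. Explicitly, $\cN=\sqrt{\mathcal L}\coth(\pi\sqrt{\mathcal L})$ with $\mathcal L=-\rho^{-1}\partial_s\rho\,\partial_s$. The spectrum is discrete, since the form of $\mathcal L$ is comparable to that of a Jacobi operator. Constants satisfy $\cN1=1/\pi$. Replacing $H$ by $|H|$ shows that $\langle|v|,\cN|v|\rangle\le\langle v,\cN v\rangle$. Hence $(\cN+K)^{-1}$ preserves positivity for every $K\ge0$.

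Split $\theta-lx$ into two parts. The first is harmonic, odd about $x=\pi$, and equal to $\Delta/2$ at $x=0$. The remainder has no jump, and is orthogonal to the first part in the gradient term. Thus
\begin{equation}
\cE=\tfrac12\langle\Delta,\cN\Delta\rangle-2l\langle1,\Delta\rangle-\lambda\langle w,\cos\Delta\rangle+Q+{\rm const},
\label{split}
\end{equation}
where $Q\ge0$ is the gradient energy of the remainder. Stationary states have $Q=0$ and obey the junction equation
\begin{equation}
\cN\Delta+\lambda w\sin\Delta=2l .
\label{J}
\end{equation}
Its solutions are bounded, because $\cN^{-1}$ maps bounded functions to bounded functions. The current is
\begin{equation}
I=\lambda\langle w,\sin\Delta\rangle=\langle1,2l-\Delta/\pi\rangle .
\label{I}
\end{equation}
The local formula amounts to setting $\sin\Delta=1$ everywhere, which gives $I_{loc}=\lambda\langle w,1\rangle$.

Now let $l$ be real. We call $\Delta$ a \emph{supersolution} for $l$ if
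\begin{equation}
0\le\Delta\le\pi,\qquad \cN\Delta+\lambda w\sin\Delta\ge2l ,
\label{super}
\end{equation}
where the last inequality is tested against nonnegative functions in the domain of $\cN$. Let $l_c(\lambda)$ be the supremum of those $l$ for which a supersolution exists. Since the sine is concave on $[0,\pi]$, this is a concave maximization problem. Taking $\Delta=\pi$ gives $l_c\ge1/2$, and testing with a constant shows that $l_c$ is finite.

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix $\lambda$ and let $R\to\infty$.}

(a) \emph{Every low-energy family has a subsequence that converges in mean square to $\sqrt\rho\,e^{i\theta}$. The jump of $\theta$ solves Eq.~(\ref{J}), and the total current converges to Eq.~(\ref{I}).}

(b) \emph{The limit can be vortex-free with winding $l\ge0$ only if $l\le l_c(\lambda)$.}

(c) \emph{For every integer $l$ with $0\le l<l_c(\lambda)$, there is a low-energy family of local minima of $F$ whose limit is vortex-free with winding $l$.}
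\medskip

Part (a) is proved in Appendix B. For part (b), test Eq.~(\ref{J}) with $\Delta_-=\max(-\Delta,0)$. The first term is at most $-\langle\Delta_-,\cN\Delta_-\rangle$. The second is nonpositive because $\Delta\ge-\pi$, and the right side is nonnegative. Hence $\Delta_-=0$, so $\Delta$ is a supersolution.

For part (c) we use the method of minimal solutions \cite{CR}. Take a supersolution $\bar\Delta$ for some $l'>l$. By concavity, $(l/l')\bar\Delta$ is a supersolution for $l$. With $K=\lambda\max w$, the map
\begin{equation}
\Delta\mapsto(\cN+K)^{-1}(K\Delta-\lambda w\sin\Delta+2l)
\label{map}
\end{equation}
preserves order. Its iterates starting from zero therefore increase to a solution $\Delta_*\le(l/l')\bar\Delta<\pi$. The difference $\eta=\bar\Delta-\Delta_*$ is nonnegative, and concavity gives
\begin{equation}
(\cN+\lambda w\cos\Delta_*)\,\eta\ge2(l'-l)>0 .
\label{stab}
\end{equation}
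The operator on the left has a nonnegative lowest eigenfunction. Testing Eq.~(\ref{stab}) with it shows that the lowest eigenvalue is positive. Appendix B converts this strict stability into local minima on the lattice.

Thus $l_{max}$ is the integer part of $l_c$, except possibly when $l_c$ is itself an integer. No smaller winding is missing. A supersolution remains one when $\lambda$ increases, so $l_{max}$ cannot increase with $V_b$. This is the trend seen numerically in Ref.~\cite{GKF}. By Eq.~(\ref{I}), the largest current of a vortex-free state is
\begin{equation}
I_c=\big[2l_c+O(1)\big]\int_{r_1}^{r_2}\rho\,\frac{dr}r .
\label{Ic}
\end{equation}

\subsection{Critical currents, Phase slips and the edges of the annulus}

If $w$ were bounded away from zero, the constant $\Delta=\pi/2$ would show that $l_c$ grows linearly with $\lambda$. The vanishing of $w$ at the edges changes this.

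Near edge $e$ put $z=|s-s_e|$, $\epsilon_e=(\lambda\gamma_e)^{-1/2}$ and $\zeta=z/\epsilon_e$. Since $\rho\propto z$, the operator $-\mathcal L$ becomes the radial Laplacian of a plane in which $\zeta$ is the radius. Let $\Lambda=\sqrt{-\nabla^2}$ on this plane. We define $\kappa_*$ as the supremum of those $\kappa$ for which some radial function satisfies
\begin{equation}
0\le\Delta\le\pi,\qquad \Lambda\Delta+\zeta\sin\Delta\ge\kappa
\label{corner}
\end{equation}
in the sense of distributions. This problem contains no parameters.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\gamma=\min(\gamma_1,\gamma_2)$. Then}
\begin{equation}
\lim_{\lambda\to\infty}\frac{l_c(\lambda)}{\sqrt{\lambda\gamma}}=\frac{\kappa_*}2,\qquad 1.81<\kappa_*<2.84 .
\end{equation}

At an edge $\chi=1/4$, so $|a'|=16|d\chi/dr|$. In lattice units the theorem is therefore Eq.~(\ref{main}). It also shows that $I_c/I_{loc}$ tends to zero as $\lambda^{-1/2}$. In the rest of this subsection and in the next one, constants do not depend on $\lambda$.

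\emph{An estimate for $\cN$.} Let $\Theta(s,x)$ be smooth for $0\le x\le\pi$ and vanish at $x=\pi$. Put $\cA\Theta=\Theta_{xx}+\Theta_{ss}+(\rho_s/\rho)\Theta_s$. Then
\begin{equation}
\sup_s\big|\cN\Theta(\cdot,0)+\Theta_x(\cdot,0)\big|\le\int_0^\pi\sup_s|\cA\Theta|\,dx .
\label{key}
\end{equation}
To see this, let $H\ge0$ be the harmonic extension of a function $v\ge0$. Green's identity gives
\[
\langle v,\cN\Theta(\cdot,0)+\Theta_x(\cdot,0)\rangle=-\int_0^\pi\langle H,\cA\Theta\rangle\,dx .
\]
Since $\langle H,1\rangle=(1-x/\pi)\langle v,1\rangle$, Eq.~(\ref{key}) follows.

Now let $v$ be a smooth radial function of compact support in the plane, and let $V$ be its Poisson extension to the half space. Then $V$ and $\nabla V$ decay as the inverse square and inverse cube of the distance. Take $\Theta=V(z/\epsilon,x/\epsilon)$, with $\epsilon=\epsilon_e$, multiplied by fixed cutoffs in $z$ and in $x$. Because $\rho_z/\rho=1/z+O(1)$, we have
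\[
|\cA\Theta|\le C\epsilon^{-1}(1+x/\epsilon)^{-3}+C\epsilon^2 .
\]
Equation (\ref{key}) then gives, uniformly across the annulus,
\begin{equation}
\cN[v(z/\epsilon)]=\epsilon^{-1}(\Lambda v)(z/\epsilon)+O(1).
\label{NL}
\end{equation}

\emph{Upper bound on $l_c$.} Work at the edge with the smaller $\gamma_e$. Consider supersolutions with $\lambda\to\infty$ and $2l\epsilon\to\kappa$. As functions of $\zeta$ they are bounded, so a subsequence converges weakly to some $\Delta$ with values in $[0,\pi]$.

Test Eq.~(\ref{super}) with $v(z/\epsilon)$, where $v\ge0$. Outside the support of this function its image under $\cN$ is nonpositive, because its harmonic extension is nonnegative. We may therefore drop the region $\zeta>L$ for any large $L$. Equations (\ref{gamma}) and (\ref{NL}), with the concavity of the sine, give in the limit
\[
\int_{\zeta<L}\Delta\,\Lambda v+\int\zeta v\sin\Delta\ge\kappa\int v ,
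\]
where the integrals are over the plane. Letting $L\to\infty$ yields Eq.~(\ref{corner}). Hence $\kappa\le\kappa_*$.

\emph{Lower bound on $l_c$.} Start from a function satisfying Eq.~(\ref{corner}). We modify it in three steps, each of which lowers $\kappa$ by an arbitrarily small amount.

First, replace $\Delta$ by $(1-\eta)\Delta+\eta\pi/2$ with small $\eta>0$. By concavity this replaces $\kappa$ by $(1-\eta)\kappa$, and it ensures $\sin\Delta\ge\eta$.

Second, convolve with a radial mollifier of radius $\sigma$. By Jensen's inequality this lowers $\kappa$ by at most $\sigma$. All derivatives of $\Delta$ are now bounded.

Third, multiply $\Delta-\pi/2$ by a smooth cutoff at a large radius $L$. This does not decrease $\sin\Delta$. The function $\Lambda\Delta$ stays bounded uniformly in $L$, and it changes by $O(1/L)$ on bounded sets. At large $\zeta$ the term $\zeta\sin\Delta\ge\eta\zeta$ dominates.

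Hence, for any $\kappa<\kappa_*$, Eq.~(\ref{corner}) holds for a function $\pi/2+v$ with $v$ smooth and compactly supported. On the annulus take
\[
\Delta=\frac\pi2+v\Big(\frac{s-s_1}{\epsilon_1}\Big)+v\Big(\frac{s_2-s}{\epsilon_2}\Big).
\]
Fix a small $\eta'>0$. In a neighborhood of edge $e$ where $w\ge(1-\eta')\gamma_ez$, Eq.~(\ref{NL}) gives
\[
\cN\Delta+\lambda w\sin\Delta\ge\epsilon_e^{-1}\big[(1-\eta')\kappa-\eta'\sup|\Lambda v|\big]-C .
\]
Outside these two neighborhoods the left side is of order $\lambda$. This proves the limit in Theorem 2.

\emph{Bounds on $\kappa_*$.} Let $q=(1+\zeta^2)^{-1/2}$. Differentiating the Coulomb potential of a point charge below the plane gives
\[
\Lambda q=q^3,\qquad \Lambda q^5=q^3P(q),\qquad P=5q^4-2q^2-\tfrac13 .
\]
For the lower bound take $\Delta=\pi q$ and write $p=q^2$. Redheffer's inequality $\sin\pi q\ge\pi q(1-q^2)/(1+q^2)$ \cite{Redheffer} gives
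\[
\Lambda\Delta+\zeta\sin\Delta\ge\pi\Big[p^{3/2}+\frac{(1-p)^{3/2}}{1+p}\Big].
\]
The bracket is convex on $[0,1]$. At $p=0.44$ its value exceeds $0.5828$ and its slope lies between $0$ and $0.0134$. It therefore exceeds $0.5769$ everywhere, and $\kappa_*>1.81$.

For the upper bound, test Eq.~(\ref{corner}) with $v=q(\zeta/b)^5$, where $b>0$. This is allowed by approximation. Use $\int\Lambda v=0$ and $\sin^2\Delta+(2\Delta/\pi-1)^2\le1$. The Cauchy-Schwarz inequality then gives
\[
\kappa\int v\le\int\big[(\pi\Lambda v/2)^2+(\zeta v)^2\big]^{1/2}.
\]
Changing the variable of integration to $q$, we obtain
\begin{align*}
\frac\kappa3&\le\int_0^1\Big[\frac{\pi^2P^2}{4b^2}+b^2q^2(1-q^2)\Big]^{1/2}dq\\
&\le\Big[\frac{16\pi^2}{105\,b^2}+\frac{2b^2}{15}\Big]^{1/2},
\end{align*}
since $\int_0^1P^2dq=64/105$. The best $b$ gives $\kappa_*\le3\sqrt{2\pi}\,(32/1575)^{1/4}<2.84$. This completes the proof.

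The theorem also identifies the edge that limits the flow. Consider the trap of Ref.~\cite{GKF} at low density, so that both edges have the same $\mu$. Then $\gamma_e$ is proportional to $r_e|1-r_e^2|$. The equality $r_1^2e^{-r_1^2}=r_2^2e^{-r_2^2}$ implies $r_2^2-1>1-r_1^2$, so the inner edge is the weaker one. This is where vortex-like structures were found in that work, although for a much wider barrier.

\subsection{States with Josephson vortices}

One might hope to carry a larger current by letting Josephson vortices enter near the edges, while the middle of the junction stays locked. The next result shows that this can gain at most a constant factor. It makes no assumption about stability or about the size of $\Delta$.

\medskip
\noindent\textbf{Theorem 3.} \emph{For large $\lambda$, every solution of Eq.~(\ref{J}), and hence the limit of every low-energy family, carries a current $|I|\le C\sqrt\lambda$.}
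\medskip

The proof moves a trial vortex across the junction and uses the fact that it cannot pass a stationary state, as in the theory of depinning \cite{Middleton}. Appendix C constructs functions $D_\tau(s)$, $0\le\tau\le\pi$, which depend continuously on $\tau$ in the supremum norm and satisfy
\begin{equation}
D_0=0,\quad D_\pi=2\pi,\quad \cN D_\tau+\lambda w\sin D_\tau\le C_1\sqrt\lambda .
\label{kink}
\end{equation}

Equations (\ref{J}) and (\ref{I}) are unchanged when $2\pi$ is added to $\Delta$ and $1$ to $l$. We may therefore assume $0\le\inf\Delta<2\pi$. Suppose that $\eta=2l-C_1\sqrt\lambda$ is positive. Whenever $\Delta\ge D_\tau$, the monotonicity of the map (\ref{map}) gives the stronger inequality
\[
\Delta\ge D_\tau+\frac{\eta}{K+1/\pi}.
\]
The set of such $\tau$ is thus both open and closed, and it contains $0$. It follows that $\Delta\ge2\pi$, which is a contradiction.

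Hence $2l\le C_1\sqrt\lambda$, and Eq.~(\ref{I}) gives $I\le C_1\sqrt\lambda\,\langle1,1\rangle$. Reversing the signs of $\Delta$ and $l$ bounds $-I$ in the same way.

\subsection{Behavior with temperature}

In Eq.~(\ref{main}), the temperature and the interaction enter only through the atomic susceptibility (\ref{chi}), which also fixes the positions of the edges. For large $U$ and filling below one, $\chi\to\tanh(\mu/2T)/\mu$. Let $\xi>0$ solve $\tanh\xi=T\xi/2$. The edges then lie at $|\mu|=2T\xi$, and $\rho=(4T^2\xi^2-\mu^2)/64$ between them. Writing $V_A$ for the trap potential, we obtain
\begin{align}
l_{max}&\simeq\frac{\kappa_*}2\min_eR_e\left[S(T)\,\frac{|\nabla V_A|_e}{V_b}\right]^{1/2},\label{hc}\\
S(T)&=\coth\xi-\frac{\xi}{\sinh^2\xi}.\nonumber
\end{align}
The factor $S$ decreases from $1$ at $T=0$ to $0$ at $T=2$.

Near the mean-field critical temperature of the trap, $a(r)$ is generically an inverted parabola with height proportional to $T_c-T$. Both the width of the annulus and the slope at its edges then scale as $(T_c-T)^{1/2}$. Equations (\ref{main}) and (\ref{Ic}) give
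\begin{equation}
l_{max}\propto(T_c-T)^{1/4},\qquad I_c\propto(T_c-T)^{7/4},
\end{equation}
whereas $I_{loc}\propto(T_c-T)^{5/2}$. These laws require $\epsilon_e\ll s_2-s_1$, so the limit of large $\lambda$ must be taken first.

\subsection{Comparison with the Gross Pitaevskii approach and barriers of fixed height}

The proofs apply equally when $W$ is a convex quadratic function, which is the discretized GPE. In that case the critical current density $2m^2/V_b\simeq a\rho/V_b$ at low density is the result of Refs.~\cite{Meier,Zaccanti}. The local formula used there is appropriate when $\Delta$ is nearly constant along the junction. Theorems 2 and 3 show how it fails when the junction is wide.

We now consider a symmetric barrier of fixed height and width, with potential $v_i$ on row $i$. The following argument matches asymptotic solutions, and is not covered by the theorems above.

Near an edge the density is small, so inside the barrier the order parameter obeys the linear equation
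\[
\psi_{i+1}+\psi_{i-1}=(2+g_i)\psi_i,\qquad g_i=\frac1{\chi(\mu_e-v_i)}-4 .
\]
We assume $g_i\ge0$, which holds for a repulsive barrier at the low-density edge. Let $P_i$ be the solution that equals $1$ on the left. On the right it grows linearly, with slope $1/\mathcal T=\sum_ig_iP_i$. The solution with outward slopes $\sigma_\pm$ is $\mathcal T(\sigma_+P_i+\sigma_-P_{-i})$, and it carries the current $2\mathcal T\,\im\sigma_-^*\sigma_+$.

Matching to Eq.~(\ref{wall}) gives $|\sigma_\pm|=m$. The current per row is thus $2\mathcal Tm^2\sin\Delta$, and the edge problem is the same as before with $1/V_b$ replaced by $\mathcal T$. In lattice units,
\begin{equation}
l_{max}\simeq\frac{\kappa_*}2\min_eR_e\big(\mathcal T|\nabla a|_e\big)^{1/2}\propto R^{1/2}.
\label{fixed}
\end{equation}

The scales in this matching separate as $R$ grows. The edge region is of order $R^{1/2}$ sites deep. At that depth the healing length is of order $R^{1/4}$, which is large compared with the barrier and small compared with the region. The squared phase gradient, of order $1/R$, is small compared with $a\sim R^{-1/2}$. Equation (\ref{fixed}) lies below the winding of order $R^{2/3}$ allowed by the surface-mode criterion \cite{Anglin1,Dubessy}, and below the winding of order $R$ allowed by the local formula.

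\section{Configurations with Mott phases}

Nothing above requires the region beyond an edge to be empty. It may be a normal fluid or a Mott region. Suppose that $a>0$ on finitely many separated annuli, with nonzero slope at every edge, as in the deeper traps of Ref.~\cite{GKF}. The limit functional is then a sum of terms (\ref{E}), one for each shell. The proofs carry over with one free constant phase per shell. Each shell has its own winding and its own threshold, and any combination of windings below these thresholds is metastable.

For large $U$, the shell between fillings $n$ and $n+1$ has
\[
\chi\simeq(n+1)\frac{\tanh[(\mu-nU)/2T]}{\mu-nU}.
\]
Its threshold is given by Eq.~(\ref{hc}), with $S(T)$ replaced by $S(T/(n+1))/(n+1)$. A single barrier therefore produces phase slips at different windings in different shells, at values that can be read off from the trap. A broad barrier can also open superfluid channels through a Mott ring \cite{GKF}. The thin barrier considered here does not, and we have not treated that situation.

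\section{Concluding comments}

We have determined the phase-slip threshold of an annular lattice superfluid with a tunnel barrier, directly from the finite temperature mean-field equations. The threshold is the value of a concave problem, and it is monotone in the barrier height. For wide junctions it follows the square-root law (\ref{main}). States with Josephson vortices cannot change the order of the critical current. A comparison of soft and hard radial confinement, at the same barrier height, would test the mechanism.

The results have several limits. They are statements about mean-field theory, and do not include thermal or quantum decay of the metastable states. The theorems take $R\to\infty$ before $\lambda\to\infty$, so they do not reproduce the numbers obtained in Ref.~\cite{GKF} for a broad barrier at $R=50$. The constant $\kappa_*$ has been bounded but not evaluated. A proof of Eq.~(\ref{fixed}) for a fixed barrier remains open.

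\appendix

\section{The single-site response and the wall profile}

\emph{Convexity of $W$.} At zero temperature, the decrease of $M$ was proved in Ref.~\cite{Farhat}, where a study of positive temperatures is also announced. Here we use the Lee-Yang theorem of Suzuki and Fisher \cite{SF}. It states that for spins $1/2$ with pair couplings $J^x\ge|J^y|,|J^z|$ and a real field along $z$, the partition function vanishes only at imaginary values of a uniform field along $x$.

Take $N$ such spins with total spin $\mathbf S$, put $\hat n=S^z+N/2$, and consider
\[
-J\mathbf S^2+\frac U2\hat n(\hat n-1)-\mu\hat n-\frac{2h}{\sqrt N}S^x .
\]
The couplings are $(2J,2J,2J-U)$, so the theorem applies for large $J$. The limit $J\to\infty$ selects the largest total spin. There the matrix elements of $S^+/\sqrt N$ are $[(n+1)(1-n/N)]^{1/2}$, which increase to those of $b^\dagger$ as $N\to\infty$. The Taylor coefficients in $h$ of the partition function are nonnegative, and increase to those of the single-site function $Z(h)$.

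The inequality $h(b+b^\dagger)\le h^{2/3}n+h^{4/3}$ shows that $Z$ is entire, of order at most $4/3$. By Hurwitz's theorem its zeros are imaginary. Since $Z$ is even, Hadamard's theorem gives $Z(h)=Z(0)\prod_k(1+h^2/y_k)$ with $y_k>0$. Therefore
\begin{equation}
M(y)=T\sum_k\frac1{y+y_k}.
\end{equation}
So $M'<0$, and $M\to0$ as $y\to\infty$.

The order parameter $hM(h^2)=(T/2)\partial_h\ln Z$ has positive derivative. It is unbounded, because coherent trial states give $\ln Z\ge ch^{4/3}$ for large $h$. Hence $W$ is well defined, $W''>0$ and $W'\to\infty$. Also $y_k\ge T/\chi$, which gives
\begin{equation}
1/\chi\le1/M(y)\le1/\chi+y/T .
\label{Mb}
\end{equation}
On the barrier, Eq.~(\ref{chi}) gives $1/\chi=V_b+O(1)$.

\emph{The cut ring.} Let $F_0$ be $F$ restricted to $\psi=0$ on $B$. For large $R$ it has a minimizer $f$ that is strictly positive off $B$. At the maximum of $f$ we have $W'(f^2)\le4$, so $f\le C$.

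Suppose that $g\ge0$ vanishes on $B$ and obeys $W'(g_j^2)g_j\le\sum_{k\sim j}g_k$. Then $g\le f$. Otherwise, at the maximum of $g/f$ we would have $W'(g^2)\le W'(f^2)$ with $g>f$. For $g$ we may take a small multiple of the lowest Dirichlet mode of a large fixed square that avoids $B$. This shows that $f\ge c$ off $B$, on every compact part of the annulus.

Consider any local limit of $f$ at a point with scaled radius $r$. Its supremum $\sigma$ is zero or satisfies $W'(\sigma^2)\le4$, so $\sigma^2\le\rho(r)$. Inside the annulus, the limit solves the homogeneous equation on the plane, or on a half plane next to $B$, and it lies between positive constants. Such a solution is unique, by the same comparison applied at sites where the ratio of two solutions approaches its supremum. It is therefore $\sqrt\rho$ on the plane, and a solution of Eq.~(\ref{wall}) on the half plane. Thus $f^2\to\rho$ away from the barrier, and $f\to m$ on the two adjacent rows.

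\emph{The wall profile.} Since $u_i\le\sqrt\rho$, the profile is concave. It therefore increases to $\sqrt\rho$, with steps no larger than $m$. Put $k(u)=[W'(u^2)-4]u$. Multiplying Eq.~(\ref{wall}) by $u_{i+1}-u_{i-1}$ and summing gives
\[
m^2=-\sum_{i\ge0}[k(u_i)+k(u_{i+1})](u_{i+1}-u_i).
\]
The sum is a trapezoidal rule. Near an edge $|k''|\le C\sqrt a$, so its error is at most $C\sqrt a\,m^2\sqrt\rho\le Cam^2$. Hence
\[
m^2=[1+O(a)]\,[4\rho-W(\rho)],\qquad 4\rho-W(\rho)\simeq a\rho/2 .
\]
So $w$ differs from a smooth function by $O(d^2)$, where $d$ is the distance to the nearer edge. This proves Eq.~(\ref{gamma}) and the first bound in Eq.~(\ref{wreg}).

For the second bound, compare profiles $u$ and $\tilde u$ at radii $r$ and $\tilde r$. Suppose $\sigma=\sup_iu_i/\tilde u_i>1$. The supremum is attained at a finite $i$ or at infinity, and there $W'(\sigma^2\tilde u_i^2;\mu)\le W'(\tilde u_i^2;\tilde\mu)$. Hence $(\sigma^2-1)\tilde m^2\le C|r-\tilde r|$. Since $m$ and $w$ are comparable to $d$, this gives the second bound for $|s-s_0|\le cd_0^2$. For larger separations it follows from the first.

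\section{From the lattice to the junction equation}

Here $\lambda$ is fixed. Every solution of Eq.~(\ref{sc}) satisfies $|\psi|\le C$, by the argument used for $f$. In minimizations we may assume the same bound. Indeed, $F$ is a gradient term plus $\sum_j(W_j-4|\psi_j|^2)$, and projecting each $\psi_j$ onto a large disc increases neither part.

\emph{Splitting the free energy.} Off $B$ write $\psi=f\omega$. The equation for $f$ gives an identity of the type introduced in Ref.~\cite{LM}:
\begin{align*}
\cD&\equiv F_0[\psi]-F_0[f]=\sum_{\langle jk\rangle}f_jf_k|\omega_j-\omega_k|^2+\sum_j\beta_j,\\
\beta_j&=W_j(|\psi_j|^2)-W_j(f_j^2)-W_j'(f_j^2)(|\psi_j|^2-f_j^2).
\end{align*}
Convexity implies $\beta_j\ge c(|\psi_j|^2-f_j^2)^2$.

Let $\psi_j^\pm$ be the values just above and below a site $j\in B$. By Eq.~(\ref{Mb}), minimizing over the values on $B$ gives
\begin{equation}
F=F_0[f]+\cD-\frac\lambda R\sum_{j\in B}|\psi_j^++\psi_j^-|^2+o(1).
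\label{Fsplit}
\end{equation}
The minimum is attained, to this accuracy, at $\psi_j=(\psi_j^++\psi_j^-)/V_b$. Solutions of Eq.~(\ref{sc}) obey this relation within the annulus up to $O(V_b^{-2})$. The barrier term is bounded, so low-energy families have bounded $\cD$.

\emph{Compactness and lower bound.} Suppose that $\cD$ is bounded. On compact parts of the annulus $f\ge c$. The piecewise linear interpolations of $\omega$, as functions of $j/R$, are therefore bounded in $H^1$ up to each side of the barrier. A subsequence converges weakly in $H^1$, strongly in $L^2$, and strongly in $L^2$ along both sides of the barrier.

The bound on $\sum_j\beta_j$ forces the limit to have modulus one. An $H^1$ map into the circle on a simply connected domain has an $H^1$ phase \cite{BZ}, so the limit is $e^{i\theta}$. Weak lower semicontinuity gives $\liminf\cD\ge\iint\rho|\nabla\theta|^2$.

The same bound on $\sum_j\beta_j$ shows that $\psi$ tends to zero in mean square outside the annulus, including along the rows next to $B$. Thin neighborhoods of the edges contribute little, because $\psi$ is bounded. The barrier term in Eq.~(\ref{Fsplit}) thus tends to
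\[
-2\lambda\int m^2(1+\cos\Delta)\,dr=-\lambda\langle w,1+\cos\Delta\rangle .
\]
Consequently $\liminf(F-F_0[f])\ge\cE[\theta]$.

\emph{Upper bound.} Let $\theta$ be smooth up to both sides of the barrier and vanish near the edges. Extend it by zero, take $\psi=fe^{i\theta}$ off $B$, and use the optimal values on $B$. Then $\beta_j=0$, and dominated convergence gives $F-F_0[f]\to\cE[\theta]$. By density, every $\theta$ of finite energy can be approximated in this way.

\emph{Limits of solutions.} A solution conserves current, $\sum_{k\sim j}\im\psi_j^*\psi_k=0$. Multiply this by a smooth function $\eta$ of the kind just used, and sum over $j\notin B$. The difference quotients $R\,\im\omega_j^*\omega_k$ converge weakly to the components of $\nabla\theta$. Using also the value of $\psi$ on $B$, we obtain
\[
\iint\rho\,\nabla\theta\cdot\nabla\eta+\lambda\int m^2\sin\Delta\,[\eta(s,0)-\eta(s,2\pi)]\,dr=0 .
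\]
So $\theta$ is stationary for $\cE$, and $\Delta$ solves Eq.~(\ref{J}). The current through the barrier tends to $2\lambda\int m^2\sin\Delta\,dr$, which is Eq.~(\ref{I}). This proves Theorem 1(a).

\emph{Local minima.} We follow the method of Kohn and Sternberg \cite{KS}. Let $\theta_*$ be the stationary phase with jump $\Delta_*$. Let $\mathcal B_\delta$ be the set of fields within mean-square distance $\delta$ of some constant phase rotation of $\sqrt\rho\,e^{i\theta_*}$. We claim that for small $\delta$, $\theta_*$ is the only minimizer of $\cE$ in $\mathcal B_\delta$, up to a constant.

If not, there are other phases $\theta_n$, with $\cE[\theta_n]\le\cE[\theta_*]$, whose distance tends to zero. Their gradient energies are bounded. After subtracting constants they converge weakly to $\theta_*$, since the cut annulus is connected. Because $\cN$ has discrete spectrum, $\eta_n=\Delta_n-\Delta_*$ tends to zero in the weighted $L^2$ norm. Taylor's formula in Eq.~(\ref{split}) gives
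\[
2Q_n+\langle\eta_n,(\cN+\lambda wc_n)\eta_n\rangle\le0,
\]
where $|c_n|\le1$ and $c_n\to\cos\Delta_*$ in measure. If $\eta_n=0$, then $Q_n=0$ and $\theta_n-\theta_*$ is constant, which was excluded. Otherwise the normalized $\eta_n$ are bounded in the form norm of $\cN$, so a subsequence converges strongly. Its limit contradicts the positivity of $\cN+\lambda w\cos\Delta_*$. This proves the claim.

Now minimize $F$ over lattice fields in $\mathcal B_\delta$. The upper bound shows that the minimizers have bounded $\cD$. The two bounds together show that every limit minimizes $\cE$ in $\mathcal B_\delta$, and so equals $\theta_*$ up to a constant. For large $R$ the minimizers therefore lie in the interior of $\mathcal B_\delta$, and are local minima of $F$. This completes Theorem 1(c).

\section{The trial vortex}

Put $k=\pi/(s_2-s_1)$, $y=k(s-s_1)$ and $X=b+kx$. For $0\le\tau\le\pi$ define
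\[
G=\cosh(X+i\tau)-\cos y,\qquad \alpha=\arg G\in[0,\pi].
\]
Write $d=\sin\tau$, and let $w_0$ be the value of $w$ at $y=\tau$. Choose $b$ from $\tanh b=k/(\lambda w_0+\sqrt\lambda)$. Since $w_0$ is comparable to $d$,
\begin{equation}
\frac{c}{\lambda d+\sqrt\lambda}\le b\le\frac{C}{\lambda d+\sqrt\lambda},\qquad b+d\ge\frac c{\sqrt\lambda}.
\label{bd}
\end{equation}

The factorization
\[
G=2\sinh\frac{X+i(\tau+y)}2\,\sinh\frac{X+i(\tau-y)}2
\]
shows that $\alpha$ is harmonic in $(X,y)$. It also gives
\begin{equation}
|G|\ge c\,(X+|y-\tau|)(X+d),
\label{Gb}
\end{equation}
and we have $|G|\ge\im G=d\sinh X$.

Let $\Theta$ be $2\alpha$ times a fixed cutoff in $x$, equal to one near $x=0$ and to zero near $x=\pi$. Set $D_\tau=\Theta(\cdot,0)$. This is a periodic version of the Peierls-Nabarro kink \cite{Gurevich}, centered at $y=\tau$. It is continuous in $\tau$, with $D_0=0$ and $D_\pi=2\pi$.

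We first bound the right side of Eq.~(\ref{key}). The cutoff contributes $O(1)$. Since $\alpha_y=-\sin y\,\im G/|G|^2$ and $|\rho_s/\rho|\le C/\sin y$, the remaining part of $|\cA\Theta|$ is at most
\[
C\min\Big\{\frac1{Xd},\frac d{X^3}\Big\}.
\]
Its integral over $X\ge b$ is at most $C/b$ if $d\le b$, and at most $C[1+\ln(d/b)]/d$ if $d>b$. By Eq.~(\ref{bd}), both are $O(\sqrt\lambda)$.

Next, direct differentiation at $x=0$ gives
\begin{align*}
-\Theta_x+\lambda w\sin D_\tau=\frac{2d\sinh b}{|G|^2}\Big\{&\big[\lambda(w-w_0)-\sqrt\lambda\big]\re G\\
&+k\sinh b\cos\tau\Big\}.
\end{align*}
The term containing $\sqrt\lambda$ is at most $2\sqrt\lambda$ in size, because $|G|\ge d\sinh b$. By Eq.~(\ref{Gb}), the last term is at most $Cd/(b+d)^2\le C\sqrt\lambda$.

Since $\lambda bd\le C$, the first term is at most $C|w-w_0|/|G|$. If $d\le\lambda^{-1/4}$, the first bound in Eq.~(\ref{wreg}) makes this at most $C[1/(b+d)+d/b]\le C\sqrt\lambda$. If $d\ge\lambda^{-1/4}$, the second bound makes it at most $C/d^2\le C\sqrt\lambda$. Together with Eq.~(\ref{key}), these estimates prove Eq.~(\ref{kink}).

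\end{document}
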